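\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}

\title{Strongly exceptional Legendrian $A_3$ links via thickened tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the coarse classification, due to Li and Onaran, of the strongly exceptional Legendrian realizations of the connected sum of two Hopf links. Every link exterior is obtained by deleting a solid torus from a minimally twisting thickened torus, so no surgery diagram is needed. The proof gives one formula for all cases and corrects the count in one family.
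\end{abstract}

\maketitle

\section{Introduction}

When the ambient contact 3-manifold of a Legendrian link is overtwisted but the link complement is tight, the link is called \emph{exceptional}, or \emph{non-loose}. Such representatives are understood for the unknot \cite{ef}, for torus knots \cite{emm}, and for Hopf links in $S^3$ \cite{go} and in lens spaces \cite{cgo}, \cite{ch}. Li and Onaran \cite{lo} classified them for the connected sum of two Hopf links, by a long case-by-case construction. Here we obtain their classification from a single construction.

The link $A_3=K_0\cup K_1\cup K_2\subset S^3$ consists of an unknot $K_0$ and two meridians $K_1,K_2$, each having linking number $+1$ with $K_0$. For a Legendrian realization of $A_3$ in a contact 3-sphere, we write $t_i=\mathrm{tb}(K_i)$ and $r_i=\mathrm{rot}(K_i)$. Two realizations are \emph{coarsely equivalent} if a coorientation-preserving contactomorphism carries one to the other, respecting the order and the orientations of the components.

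By a \emph{layer} we mean a contact $T^2\times[0,1]$ with convex boundary. A \emph{torsion layer} is a tight layer whose twisting, in the sense of \cite[Section 2.2.1]{h1}, is at least $\pi$. A realization is \emph{strongly exceptional} if its complement is tight and contains no torsion layer; see Remark~\ref{rem:convex} on this convention. As in \cite{lo}, realizations in the tight sphere are included in the count.

The classification is expressed through the number $a(t)=\lceil -1/t\rceil$ and two disjoint subsets $F(t),G(t)$ of $\mathbb Z^2$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & a(t) & F(t) & G(t)\\ \hline
t<0 & 1 & (0,t+1),\,(0,t+3),\dots,(0,-t-1) & (0,1-t)\\
t=0 & \infty & \emptyset & (0,1)\\
t=1 & -1 & (-2,0) & (2,2)\\
t=2 & 0 & (0,1),\,(-2,-1) & (2,3)\\
t\geq3 & 0 & (0,t-1),\,(-2,1-t) & (2,t+1),\,(0,3-t)
\end{array}
\end{equation}
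For $i=1,2$, put $a_i=a(t_i)$, $F_i=F(t_i)$ and $W_i=F(t_i)\cup G(t_i)$. Let $\delta_i=1$ if $t_i=3$, and $\delta_i=0$ otherwise. Finally, put
\[
a_0=t_0,\qquad n=a_0+a_1+a_2\in\mathbb Z\cup\{\infty\}.
\]

\begin{theorem}\label{thm:count}
For given $t_0,t_1,t_2$, the strongly exceptional Legendrian $A_3$ links fall into exactly
\[
\begin{cases}
2|W_1||W_2|, & \text{if } 4\leq n\leq\infty,\\
2|W_1||W_2|-|F_1||F_2|, & \text{if } n=3,\\
2|W_1||W_2|-2|F_1||F_2|-\delta_1|F_2|-\delta_2|F_1|, & \text{if } n=2,\\
(2-n)|F_1||F_2|, & \text{if } n\leq1
\end{cases}
\]
coarse equivalence classes. The ambient sphere is tight if and only if $t_0,t_1,t_2<0$.
\end{theorem}

For $w_i=(x_i,y_i)\in W_i$, define
\[
R(w_1,w_2)=(t_0-1+x_1+x_2,\ y_1,\ y_2).
\]

\begin{theorem}\label{thm:rot}
Two strongly exceptional Legendrian $A_3$ links with the same $t_i$ and $r_i$, $i=0,1,2$, are coarsely equivalent. The triples $(r_0,r_1,r_2)$ that occur are:
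\begin{enumerate}
\item $\pm R(w_1,w_2)$ with $(w_1,w_2)\in W_1\times W_2$, if $3\leq n\leq\infty$;
\item $\pm R(w_1,w_2)$ with $(w_1,w_2)\in (W_1\times W_2)\setminus(F_1\times F_2)$, if $n=2$;
\item $R(w_1,w_2)+(2l,0,0)$ with $(w_1,w_2)\in F_1\times F_2$ and $1\leq l\leq 2-n$, if $n\leq1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
These two statements comprise \cite[Theorems 1.1--1.8]{lo}, with one correction. (We refer throughout to the arXiv version of \cite{lo}.) Suppose $t_0=2$, $t_1,t_2\geq2$ and $3\in\{t_1,t_2\}$. Up to exchanging $K_1$ and $K_2$, the numbers of links are
\[
14\ \text{ for }(t_1,t_2)=(3,2),\qquad 20\ \text{ for }(t_1,t_2)=(3,3),\qquad 22\ \text{ for }t_1=3,\ t_2\geq4.
\]
The values given in \cite[Theorem 1.4]{lo} are $16$, $24$ and $24$. They are incompatible with \cite[Theorem 1.8]{lo}, because the lists of rotation numbers in \cite[Lemmas 4.24 and 4.27]{lo} contain repetitions in these cases. All other counts agree; see Section~\ref{sec:comp}. We do not revisit the $d_3$-invariants and the stabilizations, which \cite{lo} records alongside the classification.
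\end{remark}

Most of \cite{lo} is devoted to existence. It uses many families of contact surgery diagrams, Kirby calculus, the classification of Legendrian Hopf links, and the theorem that Legendrian surgery preserves tightness. We replace all of this by one observation: after a suitable Dehn filling of one boundary torus, which need not be the filling given by $S^3$, each exterior becomes a minimally twisting layer. This proves tightness and the absence of torsion at once. Apart from standard convex surface theory, the only classification results we use are those for the ball, the solid torus and the thickened torus.

Our upper bound uses the same factorizations as \cite{lo}, which go back to Honda \cite[Lemma 5.1]{h2} and Etnyre--Honda \cite{eh}. Lemma~\ref{lem:flip} is a case of a result of Ghiggini and Sch\"onenberger \cite[Theorem 4.13]{gs}. Its proof, and the idea of Lemma~\ref{lem:app}, follow Ghiggini, Lisca and Stipsicz \cite[Lemmas 2.7 and 2.8]{gls}. Rotation numbers are read from the relative Euler class, as in \cite{emm} and \cite{lo}. We prove all the lemmas on $\Sigma\times S^1$ that we need.

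Section~\ref{sec:upper} shows that the rotation numbers determine the link and belong to the list above. Section~\ref{sec:method} describes the filling, and Section~\ref{sec:real} uses it to realize the list and prove both theorems. Section~\ref{sec:comp} works out the numbers.

\section{Tight contact structures on $\Sigma\times S^1$}\label{sec:upper}

Contact structures are cooriented, and convex tori have two dividing curves. Removing standard neighborhoods of the $K_i$ leaves $M=\Sigma\times S^1$, where $\Sigma$ is a pair of pants, with boundary tori $T_0,T_1,T_2$. Let $\mu_i,\lambda_i$ be the meridian and the Seifert longitude of $K_i$. The fiber $h$ and the boundary circles $c_i$ of a section are
\[
h=\mu_0=\lambda_1=\lambda_2,\qquad c_0=\lambda_0,\qquad c_1=-\mu_1,\qquad c_2=-\mu_2 .
\]
The group $H_1(M)$ has basis $\mu_0,\mu_1,\mu_2$, and $c_0+c_1+c_2=0$. On a torus parallel to $T_i$, the class $pc_i+qh$ has \emph{slope} $q/p$. The boundary slopes are therefore
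\[
s_0=t_0,\qquad s_1=-1/t_1,\qquad s_2=-1/t_2,
\]
and $a_i=\lceil s_i\rceil$. As one moves from $T_i$ into $M$, dividing slopes increase, cyclically through $\infty$. A change of section adds to the three slopes arbitrary integers with sum zero.

Let $\{i,j,k\}=\{0,1,2\}$. Filling $T_k$ by a solid torus whose meridian has integer slope $m$ gives a thickened torus. In it,
\begin{equation}\label{eq:fill}
c_j=mh-c_i,\quad\text{so the slope $s$ on $T_j$ becomes the slope $-s-m$ on $T_i$.}
\end{equation}

A tight structure on $M$ is \emph{appropriate} if it has no boundary-parallel torsion layer \cite[Definition 2.3]{gls}. A torsion layer contains convex tori of every slope, so in a tight manifold it cannot be compressible. Since incompressible tori in $M$ are boundary-parallel, a link is strongly exceptional exactly when its exterior is appropriate.

Two contact structures are \emph{equivalent} if they are related by a coorientation-preserving contactomorphism that preserves each boundary torus and acts trivially on its homology. Equivalences can be glued along convex tori. This follows from Giroux flexibility, since a homologically trivial diffeomorphism of a torus that preserves the signed dividing set is isotopic to the identity through such maps. In particular, links with equivalent exteriors are coarsely equivalent.

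Let $e\in H_1$ denote the Poincar\'e dual of the relative Euler class, taken with respect to the section tangent to the boundary rulings \cite[Section 4.2]{h1}. It is additive under gluing and changes sign with the coorientation. On a convex surface bounded by rulings it evaluates to $\chi(R_+)-\chi(R_-)$. The boundary section extends over a standard neighborhood of $K_i$ as the tangent field of $K_i$. Evaluating on Seifert disks, a link exterior thus has
\begin{equation}\label{eq:rot}
e=r_0\mu_0+r_1\mu_1+r_2\mu_2,
\end{equation}
and we identify $e$ with $(r_0,r_1,r_2)$.

\subsection{Layers and solid tori}
We use the following facts from \cite{h1}; see also \cite{gi}.

\begin{itemize}
\item[(F1)] \emph{Bypasses} \cite[Section 3.4]{h1}. Suppose a convex surface other than a disk ends on a ruling of slope $r$ of a torus of slope $s$, and has a boundary-parallel dividing arc there. Then the torus can be pushed across a bypass to a torus whose slope is the Farey neighbor of $s$ in $(s,r]$ closest to $r$. On an annulus, such an arc exists if the other boundary curve has larger twisting.

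\item[(F2)] \emph{Layers} \cite[Theorem 2.2, Propositions 4.16 and 4.22]{h1}. A tight layer from $s$ to $s'$ contains boundary-parallel convex tori of all slopes in $[s,s']$. It is \emph{minimally twisting} if it contains no other slopes, and otherwise it is a torsion layer. A minimally twisting layer is determined up to equivalence by $s$, $s'$ and $e$. If $s=s'$, it is invariant in the $[0,1]$-direction and $e=0$.

If $s\neq s'$, take the \emph{minimal path}, that is, the Farey path in $[s,s']$ from $s$ to $s'$ from which no vertex can be deleted. Represent it by primitive vectors $v_0,\dots,v_p$ with $\det(v_{l-1},v_l)=1$. The minimally twisting layers are exactly the unions of basic slices along this path, with arbitrary signs $\ep_l$, and
\[
e=\textstyle\sum_l\ep_l(v_{l-1}-v_l).
\]

\item[(F3)] \emph{Gluing} \cite[Theorem 4.25]{h1}. Suppose two consecutive basic slices have vectors with $v_1=v_0+v_2$. If their signs agree, their union is a basic slice of that sign. Otherwise it is overtwisted.

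\item[(F4)] \emph{Solid tori} \cite[Theorem 2.3, Proposition 4.16]{h1}. Let $m$ be the meridian slope and $s$ the boundary slope of a solid torus. If $m$ and $s$ are Farey neighbors, there is a unique tight structure, which we call \emph{standard}. It is a standard neighborhood of its Legendrian core, has $e=0$, and contains boundary-parallel convex tori of all slopes in $(m,s]$.
\end{itemize}

To fix signs, we always represent the slope $\infty$ by the vector $h$. For an integer $b$, a positive basic slice parallel to $T_i$ then has
\begin{equation}\label{eq:slices}
e=c_i+(b-1)h\ \text{ from $b$ to $\infty$},\qquad e=c_i+(b+1)h\ \text{ from $\infty$ to $b$}.
\end{equation}

\begin{lemma}\label{lem:app}
If $(M,\xi)$ is the complement of a solid torus $V$ in a minimally twisting layer $X$, then $\xi$ is appropriate.
\end{lemma}

\begin{proof}
It is tight. A layer parallel to $\partial X$ misses every slope that $X$ misses, and a layer parallel to $\partial V$ is compressible in the tight manifold $X$. So neither is a torsion layer.
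\end{proof}

We measure the twisting of a Legendrian fiber of $M$ against the product framing. A vertical ruling on a torus of slope $q/p$, $p>0$, has twisting $-p$. A Legendrian divide on a torus of slope $\infty$ is a \emph{$0$-twisting fiber}.

\begin{lemma}\label{lem:thicken}
Let $\xi$ be a tight structure on $M$ with arbitrary boundary slopes $s_i$. If it has a Legendrian fiber $\gamma$ of twisting $0$ (resp.\ $-1$), then the $T_i$ have disjoint collars that are layers from $s_i$ to $\infty$ (resp.\ to $\lceil s_i\rceil$).
\end{lemma}

\begin{proof}
Push $\gamma$ into the interior. Suppose $T_i$ has slope $q/p$ with $p>0$ (resp.\ $p>1$). By (F1), a convex annulus from a vertical ruling to $\gamma$ provides a bypass. It replaces $q/p$ by its largest Farey neighbor, which has smaller denominator and is at most $\lceil q/p\rceil$ when $p>1$. Repeat this in the complement of $\gamma$.
\end{proof}

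\subsection{Two model pieces}

\begin{lemma}\label{lem:P}
For integers with $b_0+b_1+b_2=1$, there is a structure $P$ on $M$ with these boundary slopes and with the following properties.
\begin{enumerate}
\item A tight structure with $s_1=b_1$, $s_2=b_2$ and no $0$-twisting fiber is the union of $P$ and a layer from $s_0$ to $b_0$.
\item We have $e(P)=0$. For each $k$, filling $T_k$ by the standard solid torus with meridian slope $b_k-1$ turns $P$ into an invariant layer.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a structure as in (1), join vertical rulings of $T_1$ and $T_2$ by a convex annulus $A$. By (F1), a boundary-parallel dividing arc would produce a torus of slope $\infty$. So the dividing set of $A$ consists of two arcs running across. Their winding can be removed by rotating $T_1$ in the direction of $h$. Hence a neighborhood $P$ of $T_1\cup A\cup T_2$ depends, up to equivalence, only on $b_1$ and $b_2$. Edge-rounding shows that its third boundary torus has slope $1-b_1-b_2$. This gives (1). Reversing the coorientation gives an equivalent structure, so $e(P)=0$.

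Now delete a standard neighborhood of a vertical ruling from an invariant layer of integer slope. The result is appropriate by Lemma~\ref{lem:app}, and it has no $0$-twisting fiber by Lemma~\ref{lem:thicken}. Call the new boundary torus $T_k$. Choose the section so that the meridian has slope $b_k-1$ and another boundary torus $T_i$ has slope $b_i$. The ruling has twisting $-1$, so $T_k$ has slope $b_k$, and $T_j$ has slope $b_j$ by \eqref{eq:fill}. By (1), this manifold is $P$ together with a layer from $b_0$ to $b_0$, which is invariant by (F2). This proves the existence of $P$ and (2).
\end{proof}

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item Up to equivalence there are at most two appropriate structures $C^+,C^-$ with all boundary slopes $\infty$. They differ by the coorientation, and $e(C^\pm)=0$.
\item For each $k$ and each integer $m$, filling $T_k$ by the standard solid torus with meridian slope $m$ turns $C^\pm$ into an invariant layer.
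\item If a basic slice $B$ from an integer to $\infty$ is attached along one boundary torus, then $B\cup C^+$ and $B\cup C^-$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take any convex section $\Sigma$ bounded by rulings. Its dividing set has two endpoints on each boundary circle. A boundary-parallel arc would give a collar of some $T_i$ running from $\infty$ to an integer. Lemma~\ref{lem:thicken}, applied with a divide on another boundary torus, would continue this collar to $\infty$ and produce a torsion layer. So there is no such arc. An arc from one circle to itself that separates the other two would force a boundary-parallel arc. Hence there is exactly one arc between each pair of circles, and by tightness there are no closed curves.

The arcs cut $\Sigma$ into two hexagons of opposite signs. Thus $e$ vanishes on all sections. These span $H_2(M,\partial M)$, so $e=0$.

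Up to an isotopy that may rotate the boundary, the signed dividing set is determined by the cyclic order in which the boundary of the positive hexagon visits $c_0,c_1,c_2$. Reversing the coorientation reverses this order. It remains to see that the order determines the structure. Cut $M$ along $\Sigma$ and round the edges. Let $\alpha_1,\alpha_2\subset\Sigma$ be arcs parallel to two of the dividing arcs. The boundary of each disk $\alpha_l\times[0,1]$ meets the dividing set of $\partial(\Sigma\times[0,1])$ twice, once on each vertical side, so the disk has only one possible dividing set. The two disks cut $\Sigma\times[0,1]$ into a ball, and the tight structure on a ball with given convex boundary is unique \cite{el}.

(2) Delete a standard neighborhood of a Legendrian divide from an invariant layer of slope $\infty$. Call the new boundary torus $T_k$, and choose the section so that the meridian has slope $m$. By Lemma~\ref{lem:app} and (1), the two coorientations of this manifold are $C^+$ and $C^-$.

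(3) After relabeling and changing the section, $B$ is attached along $T_0$ and runs from $1$ to $\infty$. Consider the standard tight $S^2\times S^1$, with contact form $z\,d\theta+x\,dy-y\,dx$. Let $J_1,J_2$ be the Legendrian fibers $\{(\pm1,0,0)\}\times S^1$, which have twisting $0$. Let $J_0$ be the Legendrian curve
\[
\theta\mapsto(\rho\cos\theta,-\rho\sin\theta,\rho^2,\theta),\qquad \rho^2+\rho^4=1 .
\]
It is isotopic in $\{z>0\}$ to a fiber and has twisting $-1$. The exterior $Y$ of $J_0\cup J_1\cup J_2$ has slopes $1,\infty,\infty$. It is appropriate, because its boundary tori are compressible in a tight manifold. By Lemma~\ref{lem:thicken}, $Y=B'\cup C'$, where $B'$ is a basic slice and $C'$ is one of $C^\pm$.

The contact involution $\phi(x,y,z,\theta)=(-x,-y,z,\theta+\pi)$ preserves $J_0$ and exchanges $J_1$ and $J_2$. We may assume that it preserves $Y$, so that also $Y=\phi(B')\cup\phi(C')$. Since $\phi$ fixes the classes $c_0$ and $h$, the slices $B'$ and $\phi(B')$ have the same sign. Since it exchanges $c_1$ and $c_2$, the pieces $C'$ and $\phi(C')$ have opposite cyclic orders. This proves (3) for one sign of $B$. Reversing the coorientation gives the other.
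\end{proof}

The need for (3) reflects the cyclic ordering of parallel Legendrian curves found in \cite{mi}; compare \cite[Lemma 2.4]{gls}. From now on a slice as in (3) is always present, so we write $C$ for either of $C^\pm$.

For finite $a_i$, let $B_i^{\pm}$ be the basic slices parallel to $T_i$ from $a_i$ to $\infty$, and put
\[
d_i=e(B_i^+)=c_i+(a_i-1)h .
\]

\begin{lemma}\label{lem:flip}
Let $\{i,j,k\}=\{0,1,2\}$, with $a_j,a_k$ finite. Then $C\cup B_j^{\ep}\cup B_k^{\ep}$ is equivalent to $D^{-\ep}\cup P$, where $D^{-\ep}$ is the basic slice of sign $-\ep$ parallel to $T_i$ from $\infty$ to $1-a_j-a_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}(2), $D^{-\ep}\cup P$ is the complement of a solid torus in a basic slice, so it is appropriate. One of its boundary slopes is $\infty$. By Lemmas~\ref{lem:thicken} and~\ref{lem:C}, it is $C\cup B_j^{\ep_j}\cup B_k^{\ep_k}$ for some signs $\ep_j,\ep_k$. Comparing Euler classes by \eqref{eq:slices} gives
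\[
\ep_jd_j+\ep_kd_k=-\ep\bigl(c_i+(2-a_j-a_k)h\bigr)=\ep(d_j+d_k).
\]
As $d_j$ and $d_k$ are linearly independent, $\ep_j=\ep_k=\ep$.
\end{proof}

\subsection{Upper bounds}
Let $i\in\{1,2\}$ and $t=t_i\neq0$. The minimal path from $s_i$ to $\infty$, and the Euler classes of the positive slices along it, are as follows.
\begin{equation}\label{eq:paths}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
t<0 & \frac1{|t|},\dots,\frac12,1,\infty & -\mu_i \text{ for each of the $|t|$ slices}\\
t=1 & -1,\infty & -2\mu_0-\mu_i\\
t\geq2 & -\frac1t,0,\infty & -\mu_0-(t-1)\mu_i,\quad -\mu_0-\mu_i
\end{array}
\end{equation}
So every minimally twisting layer $L_i$ from $s_i$ to $\infty$ has the form $L_i'\cup B_i^\pm$, where $L_i'$ runs from $s_i$ to $a_i$. When $t_i=0$, the layer $L_i$ is invariant. Given a sign $\ep$, define the \emph{$\ep$-label} $(x,y)$ of $L_i$ by
\[
\ep\, e(L_i)=x\mu_0+(y-1)\mu_i .
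\]

\begin{lemma}\label{lem:labels}
The $\ep$-label is a bijection from the minimally twisting layers $L_i$ onto $W_i$.
\begin{enumerate}
\item The label lies in $F_i$ if and only if $L_i$ can be written as $L_i'\cup B_i^\ep$. In this case
\[
\ep\, e(L_i')=(x+1-a_i)\mu_0+y\mu_i .
\]
Every minimally twisting layer $L_i'$ from $s_i$ to $a_i$ arises in this way, and it is determined by the $\mu_i$-coefficient of $e(L_i')$.
\item If the label lies in $G(t_i)$, then all slices of $L_i$ have sign $-\ep$, except possibly the first one when $t_i\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the classes in \eqref{eq:paths} with all choices of signs, compare with \eqref{eq:table}, and apply (F2). The formula in (1) follows by subtracting $d_i=(a_i-1)\mu_0-\mu_i$.
\end{proof}

\begin{lemma}\label{lem:arith}
The map $R$ is injective. Call $w_i$ \emph{special} if $t_i=3$ and $w_i=(0,0)$. The equation $R(w_1,w_2)=-R(w_1',w_2')$ has a solution $(w_1',w_2')\in W_1\times W_2$ if and only if each $w_i$ lies in $F_i$ or is special, and exactly $3-n$ of them are special. In this case, $w_i'\in F_i$ if and only if $w_i\in F_i$.
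\end{lemma}

\begin{proof}
By \eqref{eq:table}, an element of $W_i$ is determined by its second coordinate, so $R$ is injective. Again by \eqref{eq:table}, two elements $(x_i,y_i)$ and $(x_i',-y_i)$ of $W_i$ occur in just two ways. Either both lie in $F_i$, and $x_i+x_i'=2a_i-2$, or both are special, and $x_i+x_i'=2a_i$. Every element of $F_i$ has such a partner. If $u$ of the $w_i$ are special, the remaining equation
\[
2(t_0-1)+(x_1+x_1')+(x_2+x_2')=0
\]
reads $n+u=3$.
\end{proof}

\begin{proposition}\label{prop:neg}
Suppose an appropriate exterior $\xi$ has no $0$-twisting fiber. Then $n\leq1$, and
\begin{equation}\label{eq:neg}
\xi=P\cup L_0'\cup L_1'\cup L_2',
\end{equation}
where $L_0'$ is a minimally twisting layer from $t_0$ to $t_0+1-n$. The Euler classes of the structures \eqref{eq:neg} form the list in Theorem~\ref{thm:rot}(3), and each class determines the structure.
\end{proposition}

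\begin{proof}
No boundary slope is $\infty$, so $t_1t_2\neq0$. The vertical rulings of $T_0$ have twisting $-1$. Lemmas~\ref{lem:thicken} and~\ref{lem:P} therefore give \eqref{eq:neg}, with $L_0'$ running from $t_0$ to $1-a_1-a_2=t_0+1-n$. This layer avoids the slope $\infty$, so $n\leq1$.

The layer $L_0'$ consists of $1-n$ slices, each with Euler class $\pm\mu_0$. Hence $e(L_0')=(n-3+2l)\mu_0$ with $1\leq l\leq2-n$. Adding the classes from Lemma~\ref{lem:labels}(1), with $\ep=+$, gives
\[
e(\xi)=R(w_1,w_2)+(2l,0,0),\qquad w_i\in F_i .
\]
The last two coordinates determine $L_1'$ and $L_2'$. The first then determines $L_0'$.
\end{proof}

For a sign $\ep$ and $w_i\in W_i$, let $L_i$ be the layer with $\ep$-label $w_i$, and define
\[
\xi(\ep,w_1,w_2)=C\cup B_0^\ep\cup L_1\cup L_2 .
\]
Since $d_0=(t_0-1)\mu_0+\mu_1+\mu_2$, this structure has Euler class $\ep R(w_1,w_2)$.

\begin{proposition}\label{prop:zero}
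Suppose an appropriate exterior $\xi$ has a $0$-twisting fiber. Then $n\geq2$ and $\xi$ is equivalent to some $\xi(\ep,w_1,w_2)$, with $(w_1,w_2)\notin F_1\times F_2$ if $n=2$. Two such exteriors with the same Euler class are equivalent.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:thicken} and~\ref{lem:C} show that $\xi=\xi(\ep,w_1,w_2)$. Suppose $n$ is finite. Two of the slices $B_0,B_1,B_2$ have the same sign $\eta$. Let $B_i$ be the third. By Lemma~\ref{lem:flip}, $\xi$ contains the boundary-parallel layer $B_i\cup D^{-\eta}$, with path
\[
a_i,\ \infty,\ a_i+1-n .
\]
If $n\leq1$, this layer is not minimally twisting, which is impossible. If $n=2$ and $(w_1,w_2)\in F_1\times F_2$, we can arrange that all three slices have sign $\ep$. Then $B_i^\ep\cup D^{-\ep}$ is overtwisted by (F3), which is also impossible.

Since $R$ is injective, it remains to compare two appropriate structures $\xi(+,w_1,w_2)$ and $\xi(-,w_1',w_2')$ with the same Euler class. As $n\geq2$, Lemma~\ref{lem:arith} gives an index $k\in\{1,2\}$ with $w_k,w_k'\in F_k$. So in each structure we can arrange that $B_0$ and $B_k$ have the same sign. Let $i$ be the other index in $\{1,2\}$. By Lemma~\ref{lem:flip}, each structure has the form
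\[
L_k'\cup P\cup X,
\]
where $X$ is a layer parallel to $T_i$ from $s_i$ to $a_i+1-n$. This layer is minimally twisting because the structure is appropriate. The class $e(X)$ lies in the span of $\mu_0$ and $\mu_i$. Hence the $\mu_k$-coefficient of the total Euler class determines $L_k'$, by Lemma~\ref{lem:labels}(1). The total class then determines $e(X)$, and so $X$, by (F2).
\end{proof}

\section{A method of construction}\label{sec:method}

We now embed each structure of Section~\ref{sec:upper} in a layer. The key point is that one of the two collars can be absorbed into a standard solid torus, whatever its signs are.

\begin{lemma}\label{lem:absorb}
Let $k\in\{1,2\}$ with $t_k\neq0$. Let $N$ be the standard solid torus with meridian slope $a_k-1$ and boundary slope $\infty$ (resp.\ $a_k$). Then every minimally twisting layer $L_k$ (resp.\ $L_k'$) occurs as a collar of $\partial N$ in $N$.
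\end{lemma}

\begin{proof}
Consider a standard solid torus with meridian slope $m$ and boundary slope $s$, and let $s'\in(m,s)$ be a Farey neighbor of $s$. By (F4), it has a collar from $s'$ to $s$. This collar is compressible, so it is minimally twisting and hence a basic slice. Both signs occur, because reversing the coorientation gives an equivalent solid torus. If $s'$ is also a neighbor of $m$, then the solid torus that remains is again standard.

In \eqref{eq:paths}, every vertex except possibly the first is a neighbor of $a_k-1$. So we can peel off the slices one at a time, starting from $\partial N$, with any prescribed signs.
\end{proof}

\begin{lemma}\label{lem:embed}
\begin{enumerate}
\item Let $\{i,k\}=\{1,2\}$. Then $\xi(\ep,w_1,w_2)$ is the complement of a solid torus in
\[
X=L_i\cup D^{-\ep},
\]
where $D^{-\ep}$ is a basic slice of sign $-\ep$ from $\infty$ to an integer. If $n$ is finite, this integer is $a_i+1-n$.
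\item For $n\leq1$, each structure \eqref{eq:neg} is the complement of a solid torus in a union $X$ of basic slices along the path
\[
s_1,\dots,a_1,\ a_1+1,\dots,a_1+1-n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $m=a_k-1$, or $m=0$ if $t_k=0$. By Lemma~\ref{lem:absorb}, we can attach a solid torus to $L_k$ so that their union is the standard solid torus $N$ with meridian slope $m$. (For $t_k=0$ this is clear.) By Lemma~\ref{lem:C}(2), $C\cup N$ is an invariant layer. So the filled manifold is $L_i\cup B_0^\ep$.

By \eqref{eq:fill}, in the coordinates of $T_i$ the slice $B_0^\ep$ runs from $\infty$ to $b=-t_0-m$, and its Euler class is
\[
\ep d_0=-\ep\bigl(c_i+(b+1)h\bigr).
\]
Its sign is therefore $-\ep$, by \eqref{eq:slices}. If $n$ is finite, then $b=1-t_0-a_k=a_i+1-n$.

(2) Complete $L_2'$ to a standard solid torus with meridian slope $a_2-1$, using Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:P}(2), the filled manifold is $L_1'\cup L_0'$. By \eqref{eq:fill}, in the coordinates of $T_1$ the layer $L_0'$ runs through the integers from $a_1$ to $a_1+1-n$.
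\end{proof}

\section{Realizations of strongly exceptional Legendrian $A_3$ links}\label{sec:real}

\begin{proposition}\label{prop:exist}
The following structures are appropriate:
\begin{enumerate}
\item all $\xi(\ep,w_1,w_2)$, if $3\leq n\leq\infty$;
\item all $\xi(\ep,w_1,w_2)$ with $(w_1,w_2)\notin F_1\times F_2$, if $n=2$;
\item all structures \eqref{eq:neg}, if $n\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:app}, it suffices to show that the layer $X$ of Lemma~\ref{lem:embed} is tight and minimally twisting. By (F2), this holds whenever $X$ is a union of basic slices along a minimal path.

(1) If $n=\infty$, choose $i$ with $t_i=0$. Then $X$ is a basic slice. Otherwise $X$ follows the path
\[
s_i,\dots,a_i,\ \infty,\ a_i+1-n .
\]
This path makes less than a full circuit of slopes, since $a_i+1-n<s_i$. It is minimal, because $a_i$ and $a_i+1-n$ are not Farey neighbors when $n\geq3$.

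(2) Choose $i$ with $w_i\in G(t_i)$. The path is now $s_i,\dots,a_i,\infty,a_i-1$. If $t_i\leq2$, all its slices have sign $-\ep$ by Lemma~\ref{lem:labels}(2), and all its other vertices are neighbors of $a_i-1$. Applying (F3) repeatedly from the end of the path shows that $X$ is a basic slice. If $t_i\geq3$, the path is $-1/t_i,0,\infty,-1$, and its last two slices have sign $-\ep$. By (F3) it shortens to $-1/t_i,0,-1$, which is minimal.

(3) The path in Lemma~\ref{lem:embed}(2) is minimal, because no Farey edge between finite slopes passes over an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
By Propositions~\ref{prop:neg} and~\ref{prop:zero}, an appropriate exterior has a $0$-twisting fiber exactly when $n\geq2$. In either case its Euler class belongs to the stated list and determines it up to equivalence. By \eqref{eq:rot}, the rotation numbers therefore belong to the list and determine the link.

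Conversely, by Proposition~\ref{prop:exist}, each triple in the list is the Euler class of an appropriate structure. Attach standard solid tori with meridians $\mu_0,\mu_1,\mu_2$. Their Legendrian cores form a strongly exceptional $A_3$ link with the required invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We count the triples in Theorem~\ref{thm:rot}. For $n\leq1$, the triple determines $w_1$, $w_2$ and $l$, so there are $(2-n)|F_1||F_2|$ of them.

For $n\geq2$, the list is $S\cup(-S)$, where $S$ is the image under $R$ of the allowed pairs. Thus $|S|=|W_1||W_2|$ for $n\geq3$, and $|S|=|W_1||W_2|-|F_1||F_2|$ for $n=2$. By Lemma~\ref{lem:arith}, the intersection $S\cap(-S)$ is empty for $n\geq4$. It has $|F_1||F_2|$ elements for $n=3$, and $\delta_1|F_2|+\delta_2|F_1|$ elements for $n=2$. This gives the formula.

If some $t_i\geq0$, then the unknot $K_i$ violates the Bennequin inequality, so the sphere is overtwisted. If all $t_i<0$, then $n=t_0+2\leq1$, and the list consists of all triples with $r_i\in\{t_i+1,t_i+3,\dots,-t_i-1\}$. Each of these is realized in the tight sphere by stabilizing a chain of three unknots with $\mathrm{tb}=-1$. By Theorem~\ref{thm:rot}, there are no other links.
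\end{proof}

\section{Some computations}\label{sec:comp}

Substituting \eqref{eq:table} into Theorem~\ref{thm:count} gives the following numbers. The last column names the corresponding theorem of \cite{lo}.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|c|c|c|c|c|c}
 & $n$ & $n\geq4$ & $n=3$ & $n=2$ & $n\leq1$ & \\ \hline
$t_1,t_2<0$ & $t_0+2$ & $2(1-t_1)(1-t_2)$ & $t_1t_2-2t_1-2t_2+2$ & $2-2t_1-2t_2$ & $-t_0t_1t_2$ & 1.1\\
$t_1=t_2=1$ & $t_0-2$ & $8$ & $7$ & $6$ & $4-t_0$ & 1.2\\
$t_1=2$, $t_2=1$ & $t_0-1$ & $12$ & $10$ & $8$ & $6-2t_0$ & 1.3\\
$t_1\geq3$, $t_2=1$ & $t_0-1$ & $16$ & $14$ & $12-\delta_1$ & $6-2t_0$ & 1.3\\
$t_1=t_2=2$ & $t_0$ & $18$ & $14$ & $10$ & $8-4t_0$ & 1.4\\
$t_1\geq3$, $t_2=2$ & $t_0$ & $24$ & $20$ & $16-2\delta_1$ & $8-4t_0$ & 1.4\\
$t_1,t_2\geq3$ & $t_0$ & $32$ & $28$ & $24-2\delta_1-2\delta_2$ & $8-4t_0$ & 1.4\\
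$t_1<0$, $t_2=1$ & $t_0$ & $4-4t_1$ & $4-3t_1$ & $4-2t_1$ & $(t_0-2)t_1$ & 1.5\\
$t_1<0$, $t_2=2$ & $t_0+1$ & $6-6t_1$ & $6-4t_1$ & $6-2t_1$ & $2(t_0-1)t_1$ & 1.6\\
$t_1<0$, $t_2\geq3$ & $t_0+1$ & $8-8t_1$ & $8-6t_1$ & $8-(4-\delta_2)t_1$ & $2(t_0-1)t_1$ & 1.6
\end{tabular}
\end{center}

If $t_1=0$, then $n=\infty$, and the number is $2|W_2|$. It equals $2-2t_2$, $4$, $6$ or $8$ according as $t_2\leq0$, $t_2=1$, $t_2=2$ or $t_2\geq3$. This is \cite[Theorem 1.7]{lo}.

The only differences from \cite{lo} are the terms with $\delta_i$ in the sixth and seventh rows. For example, let $(t_0,t_1,t_2)=(2,3,2)$. The eight pairs allowed by Theorem~\ref{thm:rot}(2) give
\[
\begin{gathered}
(5,4,3),\quad(3,2,3),\quad(3,0,3),\quad(1,-2,3),\\
(3,4,1),\quad(1,4,-1),\quad(1,0,1),\quad(-1,0,-1).
\end{gathered}
\]
These triples and their negatives are the ones listed in \cite[Lemma 4.24]{lo}. The last two are negatives of each other, so there are $14$ links and not $16$.

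\begin{remark}\label{rem:convex}
In \cite{lo}, torsion is defined by the linear model $\ker(\sin(\pi z)\,dx+\cos(\pi z)\,dy)$ on $T^2\times[0,1]$. It is applied, however, to layers with convex boundary, as in the case of equality in \cite[Lemma 2.6]{lo}. We have adopted the convex reading. Perturbing the boundary of the linear model gives a torsion layer, so the links constructed above have no torsion in either sense.

The convex reading is necessary for the counts in \cite{lo}. Take a tight layer $X$ with both boundary slopes $-1$ and twisting exactly $\pi$, and delete a neighborhood of a vertical ruling on a torus of slope $-1$. The result is the tight exterior of an $A_3$ link with $t_0=t_1=t_2=-1$ in an overtwisted sphere. This link does not appear in \cite[Theorem 1.1]{lo}. Yet its exterior contains no copy of the linear model. Such a copy would be incompressible in $X$, and it would extend to a layer of twisting greater than $\pi$.
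\end{remark}

\end{document}
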